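\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Homothetic Maps of Complete Manifolds]{Horizontally Homothetic Maps of
Complete Manifolds and Intermediate Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
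We show that any nonconstant horizontally homothetic map from a complete
manifold of nonnegative sectional curvature is a Riemannian submersion, up to
scale. This follows from a sharp gradient estimate for the dilation, valid for
$C^{1,1}$ maps under an intermediate Ricci curvature condition whose index is
optimal in all dimensions. In particular, entire $C^{2}$ infinity-harmonic
functions are affine in every dimension.
\end{abstract}

\bigskip

A horizontally homothetic submersion may stretch horizontal vectors, provided
the stretching factor $\lambda$ is constant along horizontal curves. Kasue and
Washio \cite{KW} and Gudmundsson found that this freedom adds the term
$|\grad\ln\lambda|^{2}$ to O'Neill's horizontal curvature equation, which makes
these maps look like a promising source of positive curvature. Ou and Wilhelm
\cite{OW} proved that the term vanishes when the domain is compact and has
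nonnegative sectional curvature. Their argument starts near an extremum of
$\lambda$ and follows a horizontal curve until it almost closes up. Neither
step is available on an open manifold.

Here we replace compactness by completeness, allow critical points, and
determine how many sectional curvatures may be averaged before the conclusion
fails. We write $\Ric_{k}\geq c$ if $\sum_{j=1}^{k}\sec(v,e_{j})\geq c$ for all
orthonormal vectors $v,e_{1},\ldots,e_{k}$, and we set $\Ric_{0}=0$. On an
$m$--manifold the conditions $\Ric_{k}\geq0$ weaken as $k$ grows, from
$\sec\geq0$ at $k=1$ to $\Ric\geq0$ at $k=m-1$.

\medskip

\noindent\textbf{Main Theorem}. \emph{Let $M^{m}$ be complete and connected,
and let $\pi:M^{m}\longrightarrow B^{n}$, $m>n$, be a nonconstant horizontally
homothetic map of class $C^{1,1}_{loc}$ with dilation $\lambda$. Suppose that
$\Ric_{n}\geq-n\kappa$ on $M$ for a constant $\kappa\geq0$, and that
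$\Ric_{n-1}$ is bounded below by some constant. Then $\pi$ is a submersion and}
\begin{equation*}
|\grad\ln\lambda|\leq\sqrt{\kappa}\qquad\text{\emph{almost everywhere.}}
\end{equation*}
\emph{In particular, every nonconstant horizontally homothetic map from a
complete connected manifold with nonnegative sectional curvature becomes a
Riemannian submersion when the base is rescaled.}

\medskip

The bound $\sqrt{\kappa}$ is attained in hyperbolic space. The index $n$ is
also the best possible.

\begin{theorem}
\label{sharp}For all $n\geq1$ and $m\geq n+2$ there is a complete
$m$--manifold, with $\Ric_{n+1}>0$ and $\Ric_{n-1}$ bounded below, that admits
a smooth horizontally homothetic submersion with nonconstant dilation onto an
$n$--manifold.
\end{theorem}

So among complete manifolds with $\Ric_{n-1}$ bounded below, the condition
$\Ric_{k}\geq0$ forces the dilation to be constant exactly when $k\leq n$. The
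auxiliary bound on $\Ric_{n-1}$ is automatic if $M$ is compact, if $n=1$, or if
$\Ric_{k}\geq0$ for some $1\leq k<n$. Proposition \ref{one dim} removes it when
$\kappa=0$ and $\pi$ is a smooth submersion with $1$--dimensional fibers. We do
not know whether it can always be removed.

For $B=\R$, the horizontally homothetic maps are the infinity-harmonic
functions, that is, the solutions of
$\langle\grad u,\grad|\grad u|^{2}\rangle=0$.

\begin{corollary}
\label{bernstein}Let $M$ be complete and connected with $\sec\geq0$, and let
$u\in C^{1,1}_{loc}(M)$ be a nonconstant infinity-harmonic function. Then $M$
splits isometrically as $\R\times N$, and $u$ is an affine function of the
first coordinate. In particular, every $C^{2}$ infinity-harmonic function on
$\R^{m}$ is affine.
\end{corollary}

On $\R^{2}$ this was proved for $C^{2}$ solutions by Aronsson \cite{Ar}. On
$\R^{m}$ it follows for $C^{4}$ solutions from the estimates of Evans
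\cite{Ev}, which thus already cover the smooth Euclidean question mentioned in
\cite{OW}. Yu \cite{Yu} showed that nonconstant $C^{2}$ solutions on Euclidean
domains have no critical points. Whether entire $C^{2}$ solutions are affine
when $m\geq3$ is listed as unresolved in \cite{Le}. Ara\'{u}jo, Magliaro, Mari,
and Pessoa \cite{AMMP} obtained splitting theorems for viscosity solutions of
linear growth, with the conclusion of the corollary when $M$ is a surface. We
make no growth assumption. Some regularity is then needed, because Aronsson's
function $|x|^{4/3}-|y|^{4/3}$ is an entire viscosity solution.

We use the definition from \cite{OTW}, where horizontally homothetic maps are
identified with infinity-harmonic morphisms, and state it for $C^{1,1}$ maps.
All Riemannian metrics are smooth.

\begin{definition}
A $C^{1,1}_{loc}$ map $\pi:M\longrightarrow B$ is horizontally homothetic, with
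dilation $\lambda:M\longrightarrow[0,\infty)$, if
\begin{equation*}
d\pi\circ d\pi^{\ast}=\lambda^{2}\,\mathrm{id}\quad\text{everywhere, and}\quad
d\pi(\grad\lambda)=0\quad\text{almost everywhere.}
\end{equation*}
\end{definition}

The dilation $\lambda=|d\pi|/\sqrt{n}$ is locally Lipschitz, and $\pi$ is a
submersion on the open set $\Omega=\{\lambda>0\}$. The next two examples are
standard (see \cite{OW}).

\begin{example}
In the upper half space model of $H^{m}$, the map
$(x_{1},\ldots,x_{m})\longmapsto(x_{1},\ldots,x_{n})\in\R^{n}$ has dilation
$x_{m}$. So $|\grad\ln\lambda|\equiv1$, and equality holds in the Main Theorem
with $\kappa=1$.
\end{example}

\begin{example}
The map $x\longmapsto x/|x|$ from $\R^{n+1}\setminus\{0\}$ to $S^{n}$ has
dilation $1/|x|$. So completeness cannot be dropped.
\end{example}

On $\Omega$ we set
\begin{equation*}
\rho=-\ln\lambda,\qquad Y=\grad\rho,\qquad w=\tfrac{1}{2}|Y|^{2}.
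\end{equation*}
We write $D_{v}f$ for a directional derivative, $\cH$ for the horizontal space,
and $\Delta_{\cH}f$ for the trace of $\Hess f$ over $\cH$. If $\pi$ is smooth
and $X_{1},\ldots,X_{n}$ are the normalized horizontal lifts of an orthonormal
frame of $B$, we will see that
\begin{equation}
\Delta_{\cH}w-2nD_{Y}w=n|Y|^{4}+3\sum_{i}|\nabla_{Y}X_{i}|^{2}
+\sum_{i}\langle R(Y,X_{i})X_{i},Y\rangle.  \label{bochner}
\end{equation}
The quartic term allows a barrier argument in the manner of Cheng and Yau
\cite{CY}. The idea of applying the maximum principle to
$|\grad\ln|\grad u||^{2}$ is due to Evans \cite{Ev}, and (\ref{bochner})
extends his Euclidean computation to curved domains and higher dimensional
targets.

Formula (\ref{bochner}) involves four derivatives of $\pi$, whereas for a
$C^{1,1}$ map $w$ is only measurable and locally bounded. We get around this by
observing that $\dv Y$ is, up to a bounded function, a \emph{horizontal}
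derivative of a bounded function. This is enough to prove the maximum principle
by integration against high powers.

For now $\pi$ is any horizontally homothetic $C^{1,1}_{loc}$ map. Let
$E_{1},\ldots,E_{n}$ be a smooth local orthonormal frame of $B$. On $\Omega$
define $X_{i}$ and $S_{i}$ by
\begin{equation*}
X_{i}^{\flat}=e^{\rho}\pi^{\ast}E_{i}^{\flat},\qquad S_{i}V=\nabla_{V}X_{i}.
\end{equation*}
The $X_{i}$ form a locally Lipschitz orthonormal frame of $\cH$, and
$D_{X_{i}}\rho=0$ almost everywhere.

\begin{lemma}
\label{first order}There are locally Lipschitz horizontal fields
$W_{i}=\sum_{j}c_{ij}X_{j}$ so that, almost everywhere,
\begin{equation*}
\nabla_{X_{i}}X_{i}=W_{i}-Y,\qquad S_{i}^{\ast}Y=S_{i}Y-|Y|^{2}X_{i},\qquad
\langle S_{i}Y,X_{i}\rangle=0.
\end{equation*}
\end{lemma}

\begin{proof}
We drop the index $i$. Since $|X|=1$, we have $\langle SV,X\rangle=0$ for all
$V$. The $2$--form $\omega=e^{\rho}\pi^{\ast}dE^{\flat}$ is locally Lipschitz,
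and it vanishes when either argument is vertical. From
$dX^{\flat}=d\rho\wedge X^{\flat}+\omega$ we get
\begin{equation*}
\langle SV_{1},V\rangle-\langle SV,V_{1}\rangle
=\langle Y,V_{1}\rangle\langle X,V\rangle-\langle Y,V\rangle\langle
X,V_{1}\rangle+\omega(V_{1},V).
\end{equation*}
Taking $V_{1}=X$ gives the first formula with $W^{\flat}=\omega(X,\cdot)$.
Taking $V_{1}=Y$ gives the second.
\end{proof}

To differentiate these formulas we mollify. Fix a coordinate ball $U$ whose
closure lies in a larger chart, contained in $\Omega$, on which the $X_{i}$ are
defined. Let $b_{\tau}$ be the convolution of a function $b$ with a standard
mollifier $\tau^{-m}\theta(\cdot/\tau)$. An arrow $\to$ will mean convergence
almost everywhere on $U$, with a uniform bound, as $\tau$ tends to $0$. We
write $\Rightarrow0$ if a function and its first partial derivatives all
$\to0$. The following is a form of Friedrichs' commutator lemma (compare
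\cite[Lemma II.1]{DL}).

\begin{lemma}
\label{friedrichs}If $a$ is Lipschitz and $b$ is bounded and measurable, then
$a\,b_{\tau}-(ab)_{\tau}\Rightarrow0$.
\end{lemma}

\begin{proof}
The function itself is $O(\tau)$. At a point $x$ where $a$ is differentiable,
its $j$th partial derivative is
\begin{equation*}
\partial_{j}a(x)\,b_{\tau}(x)+\int\frac{a(x)-a(x-\tau z)}{\tau}\,b(x-\tau z)\,
\partial_{j}\theta(z)\,dz.
\end{equation*}
This is uniformly bounded. If $x$ is also a Lebesgue point of $b$, it tends to
$b\,\partial_{j}a+b\sum_{k}\partial_{k}a\int z^{k}\partial_{j}\theta\,dz=0$.
\end{proof}

Let $X_{i,\tau}$ be obtained by mollifying the components of $X_{i}$, and set
\begin{gather*}
Y_{\tau}=\grad\rho_{\tau},\qquad S_{i,\tau}=\nabla X_{i,\tau},\qquad
w_{\tau}=\tfrac{1}{2}|Y_{\tau}|^{2},\\
q_{i,\tau}=-\langle S_{i,\tau}Y_{\tau},Y_{\tau}\rangle,\qquad
q_{i}=-\langle S_{i}Y,Y\rangle.
\end{gather*}
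The objects with subscript $\tau$ are smooth. We have $Y_{\tau}\to Y$ and
$S_{i,\tau}\to S_{i}$, and hence $w_{\tau}\to w$ and $q_{i,\tau}\to q_{i}$.

\begin{lemma}
\label{weak bochner}For each $i$, we have $D_{X_{i}}w_{\tau}\to q_{i}$ and
\begin{equation*}
D_{X_{i}}q_{i,\tau}-D_{Y_{\tau}}w_{\tau}\to\sum_{j}c_{ij}q_{j}+|Y|^{4}
+3|S_{i}Y|^{2}+\langle R(Y,X_{i})X_{i},Y\rangle.
\end{equation*}
Moreover, $\dv Y_{\tau}+D_{X_{i}}\tr S_{i,\tau}$ is bounded on $U$, uniformly
in $\tau$.
\end{lemma}

\begin{proof}
Again we drop the index $i$. Since $X^{k}\partial_{k}\rho=0$, Lemma
\ref{friedrichs} gives $D_{X}\rho_{\tau}\Rightarrow0$. The gradient of this
function is $\nabla_{X}Y_{\tau}+S^{\ast}Y_{\tau}$, so
\begin{equation}
\nabla_{X}Y_{\tau}\to-S^{\ast}Y.  \label{transport}
\end{equation}
This proves the first statement.

The $l$th component of $\nabla_{X}X_{\tau}+Y_{\tau}-W$ is
\begin{equation*}
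X^{k}(\partial_{k}X^{l})_{\tau}+\Gamma_{kj}^{l}X^{k}(X^{j})_{\tau}
+g^{lk}(\partial_{k}\rho)_{\tau}-W^{l}\cdot1_{\tau}.
\end{equation*}
Each term has the form $a\,b_{\tau}$, and by Lemma \ref{first order} the
corresponding products $ab$ add up to $0$. So the expression $\Rightarrow0$.
The Ricci identity for the smooth field $X_{\tau}$ gives
\begin{equation*}
\nabla_{V}\nabla_{X}X_{\tau}=(\nabla_{X}S_{\tau})V+R(V,X)X_{\tau}+S_{\tau}SV
\end{equation*}
wherever $X$ is differentiable. Therefore
\begin{equation}
\nabla_{X}S_{\tau}+\nabla Y_{\tau}\to\nabla W-S^{2}-R(\cdot,X)X.
\label{riccati}
\end{equation}
The last statement of the lemma follows by taking the trace. Finally,
\begin{align*}
D_{X}q_{\tau}-D_{Y_{\tau}}w_{\tau}={}&-\langle(\nabla_{X}S_{\tau}+\nabla
Y_{\tau})Y_{\tau},Y_{\tau}\rangle\\
&-\langle S_{\tau}\nabla_{X}Y_{\tau},Y_{\tau}\rangle
-\langle S_{\tau}Y_{\tau},\nabla_{X}Y_{\tau}\rangle.
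\end{align*}
By (\ref{transport}) and (\ref{riccati}), the limit is
\begin{equation*}
-\langle\nabla_{Y}W,Y\rangle+\langle R(Y,X)X,Y\rangle
+2\langle SY,S^{\ast}Y\rangle+|S^{\ast}Y|^{2}.
\end{equation*}
The first term is $\sum_{j}c_{ij}q_{j}$, since $Y\perp\cH$. By Lemma
\ref{first order}, the last two terms add up to $3|SY|^{2}+|Y|^{4}$.
\end{proof}

For any smooth function $\psi$, Lemma \ref{first order} also gives
\begin{equation}
\sum_{i}D_{X_{i}}D_{X_{i}}\psi=\Delta_{\cH}\psi+\sum_{i,j}c_{ij}D_{X_{j}}\psi
-nD_{Y}\psi.  \label{frame}
\end{equation}
If $\pi$ is smooth, then $q_{i}=D_{X_{i}}w$, and (\ref{bochner}) follows from
Lemma \ref{weak bochner} and (\ref{frame}).

In general we replace $|Y|$ by
\begin{equation*}
s(x)=\lim_{r\to0}\ \operatorname*{ess\,sup}_{\dist(x,\cdot)<r}|Y|.
\end{equation*}
This function is upper semicontinuous on $\Omega$, and $|Y|\leq s$ almost
everywhere. The term $\eps\lambda^{-3}$ in the next result will keep maxima
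away from the critical set of $\pi$.

\begin{proposition}
\label{max principle}Suppose that $\Ric_{n}\geq-n\kappa$. Let $\eps\geq0$, let
$\psi$ be smooth near $x_{0}\in\Omega$, and suppose that
$\frac{1}{2}s^{2}-\eps\lambda^{-3}-\psi$ has a local maximum at $x_{0}$. Then,
at $x_{0}$,
\begin{equation*}
s^{2}(s^{2}-\kappa)\leq\frac{1}{n}\Delta_{\cH}\psi+2s|\grad\psi|.
\end{equation*}
\end{proposition}

\begin{proof}
After adding a constant and $\dist(x_{0},\cdot)^{4}$ to $\psi$, we may assume
that the maximum is strict and equal to $0$. On a small coordinate ball $U$
about $x_{0}$, set
\begin{align*}
f&=w-\eps e^{3\rho}-\psi,&\xi_{i}&=q_{i}-D_{X_{i}}\psi,\\
f_{\tau}&=w_{\tau}-\eps e^{3\rho}-\psi,&\xi_{i,\tau}&=q_{i,\tau}-D_{X_{i}}\psi.
\end{align*}
Then $f\leq0$ almost everywhere. The functions $f_{\tau}$ and $\xi_{i,\tau}$
are Lipschitz, and both $D_{X_{i}}f_{\tau}$ and $\xi_{i,\tau}$ converge to
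$\xi_{i}$. By Lemma \ref{weak bochner} and (\ref{frame}),
\begin{equation*}
\cL_{\tau}=\sum_{i}D_{X_{i}}\xi_{i,\tau}-nD_{Y_{\tau}}f_{\tau}\to\cL,
\end{equation*}
where
\begin{align*}
\cL={}&\sum_{i,j}c_{ij}\xi_{j}+n|Y|^{4}
+\sum_{i}\left(3|S_{i}Y|^{2}+\langle R(Y,X_{i})X_{i},Y\rangle\right)\\
&-\Delta_{\cH}\psi+2nD_{Y}\psi+3n\eps e^{3\rho}|Y|^{2}\\
\geq{}&n|Y|^{2}(|Y|^{2}-\kappa)-\Delta_{\cH}\psi-2n|Y||\grad\psi|-C|\xi|.
\end{align*}

Suppose the conclusion is false. At points close to $x_{0}$ where $f$ is close
to $0$, the value of $|Y|$ is close to $s(x_{0})$. So after shrinking $U$ there
is a $\delta>0$ with
\begin{equation}
\cL\geq\delta-C|\xi|\qquad\text{almost everywhere on }U\cap\{f>-\delta\}.
\label{positive}
\end{equation}
The maximum is strict and $s$ is upper semicontinuous. Hence there is a
$c\in(0,\delta)$ so that $f\leq-2c$ almost everywhere in a neighborhood of
$\partial U$. Since $d\rho_{\tau}$ is an average of $d\rho$ over a ball of
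radius $\tau$, we have $f_{\tau}<-c$ near $\partial U$ for small $\tau$.

For $p\geq2$, let $F(t)=(t+c)_{+}^{p}$ and $G(t)=(t+c)_{+}^{p+1}/(p+1)$. Then
$F(f_{\tau})$ and $G(f_{\tau})$ have compact support in $U$, and integration by
parts gives
\begin{align*}
\int_{U}F(f_{\tau})\cL_{\tau}={}&-\sum_{i}\int_{U}\xi_{i,\tau}
\left(F'(f_{\tau})D_{X_{i}}f_{\tau}+F(f_{\tau})\dv X_{i}\right)\\
&+n\int_{U}G(f_{\tau})\dv Y_{\tau}.
\end{align*}
The last integral is equal to
\begin{multline*}
\int_{U}G(f_{\tau})\left(\dv Y_{\tau}+D_{X_{1}}\tr S_{1,\tau}\right)\\
+\int_{U}\tr S_{1,\tau}\left(F(f_{\tau})D_{X_{1}}f_{\tau}
+G(f_{\tau})\dv X_{1}\right).
\end{multline*}
By Lemma \ref{weak bochner}, this is at most
$C\int_{U}\left(G(f_{\tau})+F(f_{\tau})|D_{X_{1}}f_{\tau}|\right)$. Letting
$\tau$ tend to $0$ and using (\ref{positive}), we obtain
\begin{equation*}
\int_{U}\left(\delta F(f)+F'(f)|\xi|^{2}\right)
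\leq C\int_{U}\left(G(f)+F(f)|\xi|\right),
\end{equation*}
with $C$ independent of $p$. Since $f\leq0$, we have $G(f)\leq\frac{c}{p}F(f)$
and $F(f)\leq\frac{c}{p}F'(f)$. Thus the integrand on the right, multiplied by
$C$, is at most
\begin{equation*}
\left(\frac{Cc}{p}+\frac{\delta}{2}\right)F(f)
+\frac{C^{2}c}{2\delta p}F'(f)|\xi|^{2}.
\end{equation*}
For large $p$ this forces $\int_{U}F(f)=0$. So $f\leq-c$ almost everywhere on
$U$. By the definition of $s$, this contradicts the fact that the maximum value
is $0$.
\end{proof}

To build barriers we use Calabi's support functions \cite{Ca}. This is the only
step that needs a bound on $\Ric_{n-1}$.

\begin{lemma}
\label{support}Let $M$ be complete, with $\Ric_{n}\geq-K$ and
$\Ric_{n-1}\geq-K$ for some $K\geq0$. Let $d=\dist(o,\cdot)$, and suppose that
$d(x)\geq1$. Then near $x$ there is a smooth function $\bar{d}\geq d$ with
$\bar{d}(x)=d(x)$ and $|\grad\bar{d}|=1$, whose Hessian has trace at most
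$2n+K$ on every $n$--dimensional subspace of $T_{x}M$.
\end{lemma}

\begin{proof}
Let $o'$ be the point at distance $\frac{1}{2}$ from $x$ on a minimal geodesic
from $o$ to $x$. Then $x$ is not a cut point of $o'$, and we take
$\bar{d}=d(o')+\dist(o',\cdot)$. Let $v=\grad\bar{d}(x)$, and let
$e_{1},\ldots,e_{n}$ be orthonormal and perpendicular to $v$. Extend the
$e_{j}$ to parallel fields along the geodesic from $o'$ to $x$. The index lemma
for the fields $2te_{j}(t)$, $0\leq t\leq\frac{1}{2}$, gives
\begin{equation*}
h_{k}=\sum_{j=1}^{k}\Hess\bar{d}(e_{j},e_{j})\leq2n+K\qquad
\text{for }k=n-1\text{ and }k=n.
\end{equation*}
Every $n$--dimensional subspace has an orthonormal basis of the form
$e_{1},\ldots,e_{n-1}$, $\cos\vartheta\,e_{n}+\sin\vartheta\,v$. The trace over
it is $\cos^{2}\vartheta\,h_{n}+\sin^{2}\vartheta\,h_{n-1}$.
\end{proof}

We now bring in all the hypotheses.

\begin{proposition}
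\label{estimate}Under the hypotheses of the Main Theorem, $s\leq\sqrt{\kappa}$
on $\Omega$.
\end{proposition}

\begin{proof}
Suppose that $s(o)>\sigma>\sqrt{\kappa}$ for some $o\in\Omega$. Fix a smooth
nondecreasing function $\varphi:[0,1)\longrightarrow[1,\infty)$ that equals $1$
on $[0,\frac{1}{2}]$ and equals $(1-t)^{-1}$ near $1$. Then
$\varphi'\leq C\varphi^{2}$ and $|\varphi''|\leq C\varphi^{3}$. For $r\geq2$,
put $\Phi=\sigma\varphi(d/r)$, where $d=\dist(o,\cdot)$. Choose $\eps>0$ so
small that
\begin{equation*}
v=\tfrac{1}{2}s^{2}-\eps\lambda^{-3}-\tfrac{1}{2}\Phi^{2}
\end{equation*}
is positive at $o$.

Closed balls of $M$ are compact and $\lambda$ is locally Lipschitz, so
$s\lambda$ is bounded on $\Omega\cap\{d<r\}$. Hence $v$ tends to $-\infty$ as
$\lambda$ tends to $0$ or $d$ tends to $r$. Being upper semicontinuous, $v$
attains a positive maximum at a point $x_{0}$ of $\Omega\cap\{d<r\}$. At this
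point $s>\Phi\geq\sigma$.

If $d(x_{0})<r/2$, let $\psi=\frac{1}{2}\sigma^{2}$. Otherwise let
$\psi=\frac{1}{2}\sigma^{2}\varphi(\bar{d}/r)^{2}$, with $\bar{d}$ from Lemma
\ref{support}. In either case $\psi$ is smooth near $x_{0}$ and touches
$\frac{1}{2}\Phi^{2}$ from above there. At $x_{0}$ we have
\begin{equation*}
|\grad\psi|\leq C\Phi^{3}/r\qquad\text{and}\qquad
\Delta_{\cH}\psi\leq C\Phi^{4}/r,
\end{equation*}
where $C$ depends only on $\varphi$, $\sigma$, $n$, and the curvature bounds.
Proposition \ref{max principle} now gives
\begin{equation*}
\left(1-\frac{\kappa}{\sigma^{2}}\right)s^{4}\leq s^{2}(s^{2}-\kappa)
\leq\frac{3C}{r}s^{4}
\end{equation*}
at $x_{0}$, which is false for large $r$.
\end{proof}

The Main Theorem follows. Indeed, $\Omega$ is nonempty because $\pi$ is not
constant. By Proposition \ref{estimate}, $\ln\lambda$ is
$\sqrt{\kappa}$--Lipschitz along any unit speed curve in $\Omega$. So a curve
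of finite length that starts in $\Omega$ cannot reach a zero of $\lambda$, and
$\Omega=M$.

\begin{remark}
The constant $\kappa$ entered only through the sum
$\sum_{i}\langle R(Y,X_{i})X_{i},Y\rangle$. So on a compact manifold the only
curvature hypothesis needed is $\sum_{i}\sec(V,X_{i})\geq-n\kappa$ for all
vertical unit vectors $V$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{bernstein}]
The case $\dim M=1$ is trivial. Otherwise the Main Theorem lets us assume that
$|\grad u|\equiv1$. The integral curves of $\grad u$ are then lines. By the
splitting theorem \cite{CG}, $M=\R\times N$, and we can arrange that
$u(t,y_{0})=t$ for some $y_{0}\in N$. We finish as in \cite{AMMP}. Since $u$ is
$1$--Lipschitz,
\begin{equation*}
(u(t,y)-T)^{2}\leq(t-T)^{2}+\dist(y,y_{0})^{2}
\end{equation*}
for all $T$. Letting $T$ tend to $\pm\infty$ gives $u(t,y)=t$.
\end{proof}

\section*{Weaker Curvature Conditions}

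When the fibers are $1$--dimensional, $\Ric_{n}$ is the Ricci curvature, and
volume comparison can take the place of Lemma \ref{support}. In this case the
regular levels of $\rho$ move by inverse mean curvature flow. For planar
infinity-harmonic functions this connection was studied by Moser \cite{Mo}.

\begin{proposition}
\label{one dim}A smooth horizontally homothetic submersion with
$1$--dimensional fibers from a complete connected manifold with $\Ric\geq0$ has
constant dilation.
\end{proposition}

\begin{proof}
Now $s=|Y|$. Let $Z=(\grad w)^{horiz}$. Where $s>0$, the field $N=Y/s$ spans
the vertical space. Lemma \ref{first order} gives $\dv N=ns$, and
$q_{i}=D_{X_{i}}w$ gives
$\langle\nabla_{N}X_{i},N\rangle=-s^{-2}D_{X_{i}}w$. Hence
$\sum_{i}|\nabla_{Y}X_{i}|^{2}\geq s^{-2}|Z|^{2}$, and by (\ref{bochner})
\begin{equation*}
\dv Z=\Delta_{\cH}w-nD_{Y}w-s^{-2}|Z|^{2}\geq nD_{Y}w+ns^{4}.
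\end{equation*}
Let $p=2m$, and consider the smooth field
$V=s^{p}Z-\frac{n}{p+3}s^{p+2}Y$. Since
$\dv(s^{p+2}Y)=(p+3)s^{p}D_{Y}w+ns^{p+4}$, we get
\begin{equation*}
\dv V\geq\tfrac{1}{2}s^{p+4}+s^{p-2}|Z|^{2}.
\end{equation*}
This also holds where $s=0$, since both sides vanish there. Let $\eta$ be a
$\frac{1}{r}$--Lipschitz cutoff function that is $1$ on $\{d\leq r\}$ and $0$
on $\{d\geq2r\}$, where $d$ is the distance from a fixed point. Multiply by
$\eta^{p+4}$, integrate by parts, and absorb the terms containing $Z$ to get
\begin{equation*}
\int(\eta s)^{p+4}\leq\frac{C}{r^{2}}\int(\eta s)^{p+2}
+\frac{C}{r}\int(\eta s)^{p+3}.
\end{equation*}
By Young's inequality and Bishop's volume bound,
$\int(\eta s)^{p+4}\leq Cr^{m-p-4}$. Letting $r$ tend to $\infty$ gives
$s\equiv0$.
\end{proof}

It remains to prove Theorem \ref{sharp}. For $n\geq2$, a warped product similar
to those in \cite{KW} is enough.

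\begin{proof}[Proof of Theorem \ref{sharp} for $n\geq2$]
Let $y=1+r^{2}$ and $p=r^{2}/y$. On $\R^{m-n}\times S^{n}$, take the complete
metric
\begin{equation*}
dr^{2}+f^{2}ds_{m-n-1}^{2}+h^{2}ds_{n}^{2},\qquad f=ry^{-1/8},\qquad
h=1+\eps y^{-1/8}.
\end{equation*}
Its curvature is bounded, and the projection to $S^{n}$ is horizontally
homothetic with dilation $1/h$. Let $\beta=-h'/(rh)$, so that
$0<\beta\leq\eps/(4y)$. For small $\eps$ we have
\begin{gather*}
-\frac{f''}{f}=\frac{12-9p}{16y},\qquad\frac{1-f'^{2}}{f^{2}}\geq\frac{1}{4y},
\qquad\frac{1-h'^{2}}{h^{2}}\geq\frac{1}{8},\\
-\frac{h''}{h}=\beta\left(1-\frac{9p}{4}\right),\qquad
-\frac{h'f'}{hf}=\beta\left(1-\frac{p}{4}\right).
\end{gather*}
Let $\mathcal{V}$ be the vertical space. The curvature operator preserves the
three summands
\begin{equation*}
\Lambda^{2}\mathcal{V}\oplus\Lambda^{2}\cH,\qquad\partial_{r}\wedge\cH,\qquad
TS^{m-n-1}\wedge\cH,
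\end{equation*}
and on them it is at least $\frac{\beta}{2\eps}$, $-\frac{5}{4}\beta$, and
$\frac{3}{4}\beta$, respectively. Given orthonormal $v,e_{1},\ldots,e_{n+1}$,
let $\nu_{1}$ and $\nu_{2}$ be the sums of the squared norms of the components
of the $v\wedge e_{j}$ in the first and the second summand. Then
\begin{equation*}
\sum_{j}\sec(v,e_{j})\geq\beta\left[\left(\frac{1}{2\eps}-\frac{3}{4}\right)
\nu_{1}+\frac{3}{4}(n+1)-2\nu_{2}\right].
\end{equation*}

Suppose that $\nu_{1}=0$. If $v^{vert}$ and $v^{horiz}$ were both nonzero, all
the $e_{j}$ would lie in their span. If $v$ were vertical, all the $e_{j}$
would be horizontal. Both are impossible for reasons of dimension. So $v$ is
horizontal, the $e_{j}$ are vertical, and $\nu_{2}\leq1$. The bracket is then
at least $\frac{1}{4}$. By compactness of the space of orthonormal frames, the
bracket is at least $\frac{1}{8}$ for all frames once $\eps$ is small. This
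bound extends to $r=0$ by continuity, so $\Ric_{n+1}>0$.
\end{proof}

For $n=1$ and $m\geq4$, the metrics
$dr^{2}+f(r)^{2}ds_{m-2}^{2}+h(r)^{2}dt^{2}$ of Kasue and Washio have $\Ric>0$
and carry the infinity-harmonic function $t$, as was observed in \cite{AMMP}.
The arXiv version of \cite{AMMP} also attributes $\Ric_{2}\geq0$ to them, but
this cannot hold. If $W$ is tangent to the sphere, then
\begin{equation*}
\sec(\partial_{t},\partial_{r})+\sec(\partial_{t},W)=-\frac{(fh')'}{fh}.
\end{equation*}
If this is nonnegative, $h$ is nonconstant, and $f\leq r$, then
$h'\leq-\mathrm{const}/r$ for large $r$, so $h$ cannot remain positive. We
avoid this obstruction by letting the metric on the fibers vary with $t$. The
next result completes the proof of Theorem \ref{sharp}. For $m=3$ it shows that
Corollary \ref{bernstein} fails for complete $3$--manifolds with $\Ric>0$.

\begin{proposition}
For every $m\geq3$ there is a complete metric on $\R\times\R^{m-1}$ with
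$\Ric_{2}>0$ for which the first coordinate $t$ is infinity-harmonic and
$|\grad t|$ is positive, bounded, and nonconstant.
\end{proposition}

\begin{proof}
Fix $c\in(0,1)$ so small that
\begin{equation}
4c(1+z^{2})^{5}\leq e^{z^{2}}\qquad\text{for all }z\in\R,  \label{choice}
\end{equation}
and let $b=2+4/c$. Let $\delta>0$ satisfy $\delta(3+2b)\leq\frac{1}{2}$. We
will decrease $\delta$ several times. The constants $C$, $c_{1}$, and $z_{0}$
below do not depend on it.

Let $x$ be the radial coordinate on $\R^{m-1}$, and set
\begin{gather*}
y=1+x^{2},\qquad p=\frac{x^{2}}{y},\qquad k=1+2\delta,\qquad\ell=y^{k/2},\qquad
z=\frac{t}{\ell},\\
\beta=\frac{b}{1+z^{2}},\qquad\alpha=y^{-\delta/2}e^{-\delta p\beta},\qquad
Q=1+kpz^{2},\qquad H=1+\frac{\delta}{2}y^{-\delta}.
\end{gather*}
The metric is
\begin{equation*}
h^{2}dt^{2}+a^{2}dx^{2}+f^{2}ds_{m-2}^{2},
\end{equation*}
where
\begin{equation*}
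h=\frac{H}{\delta\sqrt{c}},\qquad f=xe^{-z^{2}/2},\qquad
a=\frac{f_{x}}{\alpha}=\frac{Qe^{-z^{2}/2}}{\alpha}.
\end{equation*}
It is smooth, since $h$, $a$, and $f/x$ are positive smooth functions of
$(t,x^{2})$, and $a=f/x$ at $x=0$. It is complete, since $h\geq1$ and
$a\geq e^{-t^{2}/2}$. The function $|\grad t|=1/h$ depends only on $x$, so $t$
has the stated properties. We must show that $\Ric_{2}>0$.

\medskip

\noindent\emph{The curvature.} Let $X=\partial_{t}/h$ and $N=\partial_{x}/a$. A
prime denotes $D_{N}$, and a dot denotes $\ell\,\partial_{t}$, which is the
derivative in $z$ at fixed $x$. Note that $f'=\alpha$. By the warped product
formulas, the curvature operator is block diagonal where $x>0$. On $X\wedge N$
it is
\begin{equation*}
K=-\frac{h''}{h}-\frac{a_{tt}}{ah^{2}}.
\end{equation*}
For a unit vector $W$ tangent to the sphere, it acts on the span of $X\wedge W$
and $N\wedge W$ by the matrix $A=-\Hess f/f$, whose entries are
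\begin{gather*}
A_{11}=-\frac{f_{tt}}{fh^{2}}-\frac{h'\alpha}{hf},\qquad
A_{22}=-\frac{\alpha'}{f}-\frac{a_{t}f_{t}}{afh^{2}},\\
A_{12}=-\frac{1}{fh}\left(\alpha_{t}-\frac{h'}{h}f_{t}\right).
\end{gather*}
On $\Lambda^{2}TS^{m-2}$ it is $K_{S}=(1-\alpha^{2}-f_{t}^{2}/h^{2})/f^{2}$.

To evaluate these terms, write $\partial=x\partial_{x}$. Then
\begin{gather*}
\partial\ln y=2p,\qquad\partial p=2p(1-p),\qquad\partial z=-kpz,\qquad
D_{N}=\frac{\alpha}{fQ}\,\partial,\\
\partial\ln\alpha=-\delta pJ,\qquad\text{where }
J=1+2(1-p)\beta-kpz\dot{\beta}\in[1,1+2b].
\end{gather*}
It follows that $-fH'=\delta^{2}\alpha py^{-\delta}/Q$, and that
\begin{equation*}
\Gamma=\partial\ln(-fH')=\frac{2(1-p)+2k^{2}p^{2}z^{2}}{Q}-\delta p(2+J).
\end{equation*}
Put
\begin{equation*}
\Lambda=\frac{\alpha^{2}p}{f^{2}Q},\qquad\mu=\frac{\delta^{2}}{H\ell^{2}},
\qquad\cE=\frac{e^{z^{2}-2\delta p\beta}}{Q},\qquad
\tilde{c}=\frac{c}{H}\in\left[\frac{c}{2},c\right].
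\end{equation*}
Both $\Lambda$ and $\mu$ extend to positive continuous functions on the whole
manifold. We have $(h\ell)^{-2}=\tilde{c}\mu$ and
$\mu\cE=\delta^{2}\Lambda y^{-\delta}/H\leq\delta^{2}\Lambda$. Substitution
gives
\begin{align*}
A_{11}&=\mu\left(\cE+\tilde{c}(1-z^{2})\right),\\
K+A_{11}&=\mu P,\qquad\text{where }P=\frac{\cE\Gamma}{Q}
-\tilde{c}\left(\frac{\ddot{a}}{a}+z^{2}-1\right),\\
A_{22}&=\delta J\Lambda+\tilde{c}\mu z\,\dot{a}/a,\\
A_{12}^{2}&=\tilde{c}\mu\Lambda pQ\left(\delta\dot{\beta}
+\frac{\delta^{2}zy^{-\delta}}{HQ}\right)^{2}\leq C\delta^{2}\mu\Lambda z^{2}Q,\\
K_{S}&\geq\delta\Lambda-\mu z^{2}.
\end{align*}
In the last line we used
$1-\alpha^{2}\geq-2\alpha^{2}\ln\alpha\geq\delta p\alpha^{2}$. Directly from
the definitions,
\begin{gather*}
Q\leq(1+z^{2})^{2},\qquad\cE\geq\frac{e^{z^{2}}}{3Q},\qquad|\Gamma|\leq C,\\
|z\dot{a}/a|+|\ddot{a}/a|\leq C(1+z^{2})\leq C\cE.
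\end{gather*}
Hence $|K|+\mu z^{2}+\mu|z\dot{a}/a|\leq C\delta^{2}\Lambda$. For small
$\delta$ we conclude that
\begin{equation}
A_{22}-|K|\geq\tfrac{1}{2}\delta\Lambda\qquad\text{and}\qquad
K_{S}-|K|\geq\tfrac{1}{2}\delta\Lambda.  \label{vertical}
\end{equation}

\medskip

\noindent\emph{The main estimate.} We claim that there is a $c_{1}>0$ so that,
for small $\delta$,
\begin{equation}
\min\{A_{11},K+A_{11}\}\geq c_{1}\mu(\delta+z^{2}Q).  \label{mixed}
\end{equation}
For $A_{11}$ this holds because (\ref{choice}) gives
$\cE-cz^{2}\geq\frac{1}{12}e^{z^{2}}(1+z^{2})^{-2}$. For $K+A_{11}$, we regard
$P$ as a smooth function of the independent variables $\delta\geq0$,
$p\in[0,1]$, $z\in\R$, and $\tilde{c}\in[c/2,c]$. It is even in $z$.

If $|z|\geq1$, then
\begin{equation*}
2(1-p)+2k^{2}p^{2}z^{2}\geq1+kp^{2}z^{2}\geq\max\{1,pQ\}.
\end{equation*}
Since $\delta(2+J)\leq\frac{1}{2}$, this implies $\Gamma\geq1/(2Q)$. Therefore
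$P\geq e^{z^{2}}/(6Q^{3})-C(1+z^{2})$, and there is a $z_{0}$ so that
$P\geq1+z^{2}Q$ whenever $|z|\geq z_{0}$.

On the compact set where $|z|\leq z_{0}$, write $P=P_{0}+\delta P_{1}$, where
$P_{1}$ is smooth and $P_{0}$ is the value at $\delta=0$. Explicitly,
\begin{equation*}
P_{0}=\frac{2e^{z^{2}}(1-p+p^{2}z^{2})}{(1+pz^{2})^{3}}
+\tilde{c}\,\frac{2(1-p)+(6p-2)z^{2}-2pz^{4}}{1+pz^{2}}.
\end{equation*}
The Cauchy--Schwarz inequality gives $(1-p)^{2}+p^{2}z^{2}\geq z^{2}/(1+z^{2})$,
and so $2(1-p+p^{2}z^{2})\geq(1-p+z^{2})/(1+z^{2})$. Together with
(\ref{choice}), this yields
\begin{equation*}
P_{0}\geq4c(1+z^{2})(1-p+z^{2})-2cz^{2}(1+z^{2})\geq2c(1-p+z^{2}).
\end{equation*}
At $(p,z)=(1,0)$ we have $P_{0}=0$, $\Gamma=-3\delta$, and
$\ddot{a}/a=2k-1-2b\delta$. So at this point
\begin{equation*}
P=-3\delta e^{-2b\delta}+\tilde{c}(2b-4)\delta\geq\delta,
\end{equation*}
by the choice of $b$. Thus $P_{1}\geq1$ there. As $P_{1}$ is even in $z$, it
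follows that $P_{1}\geq1-C(1-p+z^{2})$ for $|z|\leq z_{0}$. For small $\delta$
we get $P\geq\delta+cz^{2}$ on this set, where $Q$ is bounded. This proves
(\ref{mixed}).

\medskip

\noindent\emph{Conclusion.} Let $K_{-}=\max\{-K,0\}$. By (\ref{mixed}) and
(\ref{vertical}), the diagonal entries of $A-K_{-}I$ are at least
$c_{1}\mu(\delta+z^{2}Q)$ and $\frac{1}{2}\delta\Lambda$. For small $\delta$,
$A_{12}^{2}$ is at most a quarter of the product of these two bounds. Hence
every eigenvalue of the curvature operator, apart from the eigenvalue $K$ on
$X\wedge N$, is at least
\begin{equation*}
K_{-}+\tfrac{1}{4}\delta\min\{c_{1}\mu,\Lambda\}.
\end{equation*}
So the sum of the two smallest eigenvalues is at least
$\frac{1}{4}\delta\min\{c_{1}\mu,\Lambda\}>0$. By continuity this also holds
where $x=0$. If $v,e_{1},e_{2}$ are orthonormal, then so are $v\wedge e_{1}$
and $v\wedge e_{2}$, and therefore $\sec(v,e_{1})+\sec(v,e_{2})>0$.
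\end{proof}

\end{document}
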